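# On Classifying Equations over Compact Lie Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a compact Lie group $G$. We classify the complexity of solving systems of equations over $G$. The problem is in P if $G$ is abelian, NP-complete if $G$ is non-abelian but its identity component is abelian, and $\exists\mathbb R$-complete otherwise. This extends the dichotomy of Goldmann and Russell for finite groups. We also classify the problem of deciding whether a finitely presented group has a nontrivial homomorphism to $G$. The answer is the same, with "solvable" in place of "abelian".

Both $\exists\mathbb R$-hardness results follow from one gap theorem. For every fixed $d\ge2$, it is $\exists\mathbb R$-hard to distinguish groups with a non-abelian image in $SU(2)$ from groups with no nontrivial unitary representation of dimension $d$. This holds even for small cancellation groups.

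The proof builds on an idea of Miltzow and Schmiermann: at a doubly exponentially small scale, a curved constraint can stand in for squaring. Here the curvature comes from the group commutator.

## 1 Introduction

A finitely presented group is often studied through its images in groups that are better understood. For instance, the group of every nontrivial knot has a non-abelian image in $SU(2)$ [11]. Finding such an image means solving a system of equations in the target group. For finite targets, solving systems of equations is either polynomial or NP-complete [7]. For a compact Lie group, the problem can be decided by real algebraic geometry. We ask for which groups the full difficulty of real algebraic geometry actually appears.

The obstacle to a hardness proof is that a group offers no ring operations. In one small group, such as $SO(3)$, one can try to build them from projective geometry. But a presentation designed for $SO(3)$ may have unintended representations in a larger group, and a reduction has to exclude all of them.

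Miltzow and Schmiermann [17] showed that exact multiplication is unnecessary for $\exists\mathbb R$-hardness. It is enough to control the second-order term of a constraint very close to the origin. This suits our problem, because near the identity the commutator has the same second-order term in every representation. We use their idea to classify all compact Lie groups.

### 1.1 Equations over Groups

Throughout, $G$ is a fixed compact Lie group, possibly finite or disconnected, and $G^\circ$ is its identity component. We regard $G$ as a subgroup of a unitary group $U(d)$, defined by polynomial equations with real algebraic coefficients. Appendix A shows that this loses no generality. Words are written out letter by letter, and $[g,h]=ghg^{-1}h^{-1}$.

**Definition 1 (Equations).** Let $C\subseteq G$ be a fixed finite set. An instance of $\mathrm{EQ}(G,C)$ is a finite list of equations $w=1$. Each $w$ is a word in variables, elements of $C$, and their inverses. We ask whether the equations have a common solution in $G$.

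Without constants, the identity solves every system. The natural question is then whether there is another solution.

**Definition 2 (Homomorphisms).** An instance of $\mathrm{HOM}(G)$ is a finite presentation of a group $\Gamma$. We ask whether there is a nontrivial homomorphism $\Gamma\to G$.

Goldmann and Russell [7] proved that, for finite $G$, the problem $\mathrm{EQ}(G,G)$ is in P if $G$ is abelian and NP-complete otherwise. Larrauri and Živný [13] extended this to promise problems. Kuperberg and Samperton [12] proved that $\mathrm{HOM}(G)$ is NP-complete for finite non-abelian simple $G$, even for fundamental groups of homology 3-spheres. If the target is not fixed, the existence of a nontrivial finite quotient is undecidable [2]. We know of no earlier classification that covers compact Lie groups of positive dimension.

### 1.2 Existential Theory of the Reals

The class $\exists\mathbb R$ consists of the problems that reduce to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. All our reductions are polynomial-time many-one reductions.

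**Scope.** We have $\mathrm{NP}\subseteq\exists\mathbb R\subseteq\mathrm{PSPACE}$ [4], and the upper bound was recently improved to the counting hierarchy [16, 20]. The compendium [25] surveys complete problems. An $\exists\mathbb R$-hard problem is not in NP unless $\mathrm{NP}=\exists\mathbb R$.

**Technique.** The method of [17] has three parts. Repeated approximate squaring produces a doubly exponentially small number $\varepsilon$. After all variables are scaled by $\varepsilon$, a Taylor expansion simulates squaring with a tiny relative error. Finally, a separation bound turns an approximate solution into an exact one.

We follow this plan. The new difficulties are that a group has no order relation, that our variables are unknown matrices, and that $\mathrm{HOM}(G)$ has no constants.

### 1.3 Results

Our central result compares $SU(2)$ with an arbitrarily large unitary group. Recall that a presentation satisfies $C'(1/6)$ if any subword occurring at two different places in the cyclic relators and their inverses has less than one sixth of the length of each relator containing it [14]. Such groups are hyperbolic, and Dehn's algorithm solves their word problem.

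**Theorem 3 (Gap).** *Fix $d\ge2$. Given a finite presentation of a group $\Gamma$, it is $\exists\mathbb R$-hard to distinguish the following cases, even if the presentation satisfies $C'(1/6)$.*

- *Yes: some homomorphism $\Gamma\to SU(2)$ has non-abelian image.*
- *No: every homomorphism $\Gamma\to U(d)$ is trivial.*

This gives the hard case of two classifications.

**Theorem 4 (Homomorphisms).** *For every compact Lie group $G$, the problem $\mathrm{HOM}(G)$ is*

1. *in P if $G$ is solvable,*
2. *NP-complete if $G$ is not solvable and $G^\circ$ is abelian,*
3. *$\exists\mathbb R$-complete if $G^\circ$ is non-abelian.*

*The hardness statements hold for $C'(1/6)$ presentations.*

A compact connected solvable Lie group is abelian, so exactly one case applies.

**Theorem 5 (Equations).** *Every compact Lie group $G$ has a finite subset $C_0$ such that, for every finite $C\supseteq C_0$, the problem $\mathrm{EQ}(G,C)$ is*

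1. *in P if $G$ is abelian,*
2. *NP-complete if $G$ is non-abelian and $G^\circ$ is abelian,*
3. *$\exists\mathbb R$-complete if $G^\circ$ is non-abelian and the matrices in $C$ have algebraic entries.*

*In the last case, $C_0$ consists of one matrix with algebraic entries.*

For example, $\mathrm{HOM}(U(1))$ is in P, while $\mathrm{HOM}(U(d))$ is $\exists\mathbb R$-complete for every $d\ge2$. By Theorem 3, the least dimension of a nontrivial unitary representation is $\exists\mathbb R$-hard to approximate within any constant factor.

### 1.4 Discussion

**Comparison of the Classifications.** The two boundaries between P and NP-completeness differ: for $O(2)$, equations are NP-complete and homomorphisms are easy. The boundary of $\exists\mathbb R$-completeness is the same for both problems. Our main contribution is this last case. The other cases are elementary extensions of the theory for finite groups, and we claim no novelty for finite $G$.

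**Universality Results.** The closest earlier work for continuous targets is by Kapovich and Millson [9]. They realize open pieces of arbitrary affine schemes over $\mathbb Q$ inside representation schemes with target $PO(3)$ or $SL(2)$. Their theorems are not complexity statements, but hardness for $SO(3)$ with constants can plausibly be extracted from their constructions. Theorem 3 needs a different kind of control, since it excludes every nontrivial representation in a larger dimension. On the other hand, our approximate method gives no universality theorem.

**Complex Representations.** The existence of a nontrivial homomorphism to $GL_d(\mathbb C)$ is an instance of Hilbert's Nullstellensatz. It is therefore in AM under the generalized Riemann hypothesis (GRH) [10]. Under GRH, unitary representations are thus harder to detect than complex ones, unless $\exists\mathbb R\subseteq\mathrm{AM}$.

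**Dependence on the Dimension.** Our reduction depends on $d$, and there is a reason for this. By Malcev's theorem, finitely generated linear groups are residually finite [15]. So a finitely presented group without nontrivial unitary representations in any finite dimension has no nontrivial homomorphism to $GL_2(\mathbb C)$. One reduction for all $d$ would therefore give $\exists\mathbb R\subseteq\mathrm{AM}$ under GRH.

**Other Groups.** We leave the classification of non-compact targets open. We also do not know the complexity of $\mathrm{HOM}(SU(2))$ for fundamental groups of closed 3-manifolds.

### 1.5 Proof Overview

**Notation.** The *length* of a unitary matrix is $\ell(g)=\|g-1\|$, in the operator norm. We identify $SU(2)$ with the unit quaternions, with imaginary units $\mathbf i,\mathbf j,\mathbf k$. The operator norm is then the Euclidean norm. Every $g\in SU(2)$ is conjugate to $\exp(\theta\mathbf i)$ for a unique *angle* $\theta\in[0,\pi]$. Since $\ell(g)=2\sin(\theta/2)$, we have $\ell(g)\le\theta\le\frac\pi2\ell(g)$.

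**Inequalities.** If $U$ is a product of $2m$ conjugates of $V$, then $\ell(U)\le2m\,\ell(V)$ in every unitary group. In $SU(2)$ the converse holds up to a constant factor. This relation replaces the order on the reals. Comparisons of this kind are standard in the theory of compact groups; see, for example, [18].

**Range.** We require a generator $b$ to be at most twice as long as each of its first $N$ powers. Dirichlet's approximation theorem then forces $b$ to be short. Iterated commutators produce an element $e$ of doubly exponentially small length $\varepsilon$. Thom [28] combined Dirichlet's theorem with commutators in a similar way to construct almost laws.

We must also keep $e$ from being the identity. For this we use a quantitative form of a lemma from Frobenius's proof of Jordan's theorem [6].

**Approximate Squaring.** Real variables are represented by commuting matrices, so they can be diagonalized together. Taking a commutator with a short diagonal matrix multiplies an off-diagonal entry by a difference of two eigenvalue angles, up to a small error. Doing so twice multiplies the entry by a product of two such differences. One well-chosen entry therefore yields an approximate real solution.

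**Nontriviality.** Finally, we arrange that the whole group collapses if $b$ is trivial, in the spirit of the Adian–Rabin construction [23]. Padding the relators as in the constructions of Rips [24] and Pride [22] gives the small cancellation condition.

## 2 Length Constraints

This section collects the tools for the reduction. We write $\mathrm{ad}(A)B=AB-BA$, so that $\|\mathrm{ad}(A)B\|\le2\|A\|\|B\|$. For unitary $g,h$ we have

$$\ell(gh)\le\ell(g)+\ell(h),\qquad \ell(g^{-1})=\ell(hgh^{-1})=\ell(g),\qquad \ell(gh^{-1})=\|g-h\|.$$

The identities $[g,h]-1=(gh-hg)(hg)^{-1}$ and $gh-hg=\mathrm{ad}(g-1)(h-1)$ give

$$\ell([g,h])=\|gh-hg\|\le2\,\ell(g)\,\ell(h),\tag{1}$$

$$\big\|[g,h]-1-(gh-hg)\big\|\le\ell([g,h])\big(\ell(g)+\ell(h)\big).\tag{2}$$

### 2.1 Commutators

We begin with the Taylor expansion.

**Lemma 6.** *Let $\eta\le\frac12$. Let $A,A'$ be skew-Hermitian of norm at most $\eta$, and let $y$ be unitary with $\ell(y)\le\eta$. Then*

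$$\big\|[\exp A,[\exp A',y]]-1-\mathrm{ad}(A)\,\mathrm{ad}(A')\,y\big\|\le20\eta^4 .$$

*Proof.* Put $g=\exp A$ and $g'=\exp A'$. We have $\ell(g)\le\eta$ and $\|g-1-A\|\le\eta^2/2$, and likewise for $g'$.

Let $z=[g',y]$. By (1), $\ell(z)\le2\eta^2$. By (2), $z-1$ is within $4\eta^3$ of $\mathrm{ad}(g'-1)(y-1)$. Replacing $g'-1$ by $A'$ costs at most $\eta^3$, so

$$\|z-1-\mathrm{ad}(A')y\|\le5\eta^3 .$$

By (1) and (2), $[g,z]-1$ is within $4\eta^3(\eta+2\eta^2)\le8\eta^4$ of $\mathrm{ad}(g-1)(z-1)$. Replacing $g-1$ by $A$ costs at most $2\eta^4$. Replacing $z-1$ by $\mathrm{ad}(A')y$ then costs at most $10\eta^4$. ∎

The next lemma finds the matrix entry from which we will read a solution.

**Lemma 7.** *Let $g,b\in U(d)$ have length at most $\frac1{4d}$, and suppose that $y=[g,b]\ne1$. In any orthonormal basis in which $g=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$, there are indices $k\ne k'$ with*

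$$|\lambda_k-\lambda_{k'}|\ge\ell(y)\qquad\text{and}\qquad|y_{kk'}|\ge\frac{\ell(y)}{2d}.$$

*In particular, $[g,y]\neq1$.*

*Proof.* The matrix $D=gb-bg$ has norm $\ell(y)$, so it has an entry with $|D_{kk'}|\ge\ell(y)/d$. Since $D_{kk'}=(\lambda_k-\lambda_{k'})b_{kk'}$, we have $k\ne k'$. Then $|b_{kk'}|\le\ell(b)\le\frac1{4d}$, which gives the first inequality.

By (2), $\|y-1-D\|\le\ell(y)/(2d)$, which gives the second. Finally, $gy-yg$ has the nonzero entry $(\lambda_k-\lambda_{k'})y_{kk'}$. ∎

For the intended solution in $SU(2)$, we need the size of iterated commutators.

**Lemma 8.** *Let $0<\varepsilon\le\theta\le\frac14$. Put $z_0=\exp(\theta\mathbf j)$ and $z_{r+1}=[\exp(\varepsilon\mathbf i),z_r]$. Then*

$$\frac\theta2\Big(\frac\varepsilon2\Big)^r\le\ell(z_r)\le\theta\,(2\varepsilon)^r .$$

*Proof.* The upper bound follows from (1). Write $z_r=\lambda_r+\mu_r\mathbf j$ with $\lambda_r,\mu_r\in\mathbb R+\mathbb R\mathbf i$. The upper bound implies $|\lambda_r|\ge\frac12$.

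With $w=\exp(2\varepsilon\mathbf i)$, we have $z_{r+1}=(\lambda_r+w\mu_r\mathbf j)(\bar\lambda_r-\mu_r\mathbf j)$. Hence $\mu_{r+1}=(w-1)\lambda_r\mu_r$, and

$$|\mu_{r+1}|=2\sin\varepsilon\,|\lambda_r|\,|\mu_r|\ge\tfrac\varepsilon2|\mu_r| .$$

The lower bound follows from $|\mu_0|=\sin\theta\ge\theta/2$ and $\ell(z_r)\ge|\mu_r|$. ∎

### 2.2 Comparing Lengths

**Definition 9.** For words $U,V$ and a positive integer $m$, the *length constraint* $U\preceq_mV$ is the relation

$$U=\prod_{r=1}^{2m}h_rVh_r^{-1}.$$

Here $h_1,\dots,h_{2m}$ are new generators that belong to this constraint alone.

**Lemma 10.**

1. *If $U\preceq_mV$ holds in a unitary group, then $\ell(U)\le2m\,\ell(V)$.*
2. *If $U,V\in SU(2)$ satisfy $\ell(V)\le1$ and $\ell(U)\le m\,\ell(V)$, then $U\preceq_mV$ holds for suitable $h_r\in SU(2)$.*

*Proof.* The first part follows from subadditivity and conjugation invariance.

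For the second, let $\varphi$ and $\theta$ be the angles of $U$ and $V$. Then $\theta\le\pi/3$ and $\varphi\le\frac\pi2m\theta\le2m\theta$. So $U=W^m$ for some $W$ of angle at most $2\theta$. For pure unit quaternions $u,v$, the real part of $\exp(\theta u)\exp(\theta v)$ is

$$\cos^2\theta-\langle u,v\rangle\sin^2\theta .$$

This takes every value in $[\cos2\theta,1]$. Unit quaternions with equal real parts are conjugate, so $W$ is a product of two conjugates of $V$. ∎

### 2.3 Reduction to One Normal Generator

Length constraints introduce auxiliary generators. We must prevent these from supporting a nontrivial representation on their own.

**Lemma 11.** *Let $\Gamma_0$ be given by a finite presentation with a distinguished generator $p$. In polynomial time, we can add generators and relations to obtain a group $\Gamma$ with two properties.*

1. *Every homomorphism from $\Gamma$ that sends $p$ to $1$ is trivial.*
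2. *Every homomorphism $\Gamma_0\to SU(2)$ that sends $p$ to $\mathbf j$ extends to $\Gamma$.*

*Proof.* Say that $u$ and $v$ are *braided* if $uvu=vuv$. For each generator $x$ of $\Gamma_0$, add six new generators $u_r,v_r,w_r$ with $r\in\{1,2\}$. Add the relation $x=u_1u_2$, and require the pairs $(p,v_r)$, $(v_r,w_r)$ and $(w_r,u_r)$ to be braided. Only the identity is braided with the identity, which proves the first property.

For the second, let $x$ be a unit quaternion. Choose a pure unit quaternion $u_1$ orthogonal to $x$. Then $u_2=u_1^{-1}x$ is pure as well.

Pure unit quaternions satisfy $uvu=v-2\langle u,v\rangle u$. So two of them are braided if they are $120^\circ$ apart on the unit sphere. It remains to join $\mathbf j$ to $u_r$ by three steps of $120^\circ$.

Take the first step along a great circle from $\mathbf j$ towards $u_r$, and call the endpoint $v_r$. It is at most $120^\circ$ from $u_r$. Two steps of $120^\circ$ can cover any such distance, since the cosine of the distance covered ranges over $\frac14+\frac34[-1,1]=[-\frac12,1]$. This provides $w_r$. ∎

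### 2.4 Reduction to Small Cancellation

**Lemma 12.** *Fix $d$. From a finite presentation of $\Gamma$, we can compute in polynomial time a $C'(1/6)$ presentation of a group $H$ with a surjection $H\to\Gamma$, such that every homomorphism $H\to U(d)$ factors through $\Gamma$.*

*Proof.* Take two new generators $\alpha,\beta$. For $t\ge2$ and $s\in\{1,2,3\}$, define

$$W(t,s)=B_1B_2\cdots B_{200},\qquad\text{where } B_k=\alpha^t\beta^{(200s+k)t}.$$

First consider the relators $\alpha W(t,1)$ and $\beta W(t,2)$ for all $t\ge2$. In a finite group of order $q$, the two relators with $t=2q$ force $\alpha=\beta=1$. By Malcev's theorem, the whole family forces $\alpha=\beta=1$ in $GL_d(\mathbb C)$. By Hilbert's basis theorem, the relators with $t\le t_0$ already do so, for a constant $t_0$ depending only on $d$.

Let $r_1,r_2,\dots$ be the freely reduced relators of $\Gamma$. Choose distinct integers $t_j\ge\max(2,|r_j|)$ of polynomial size. The generators of $H$ are $\alpha,\beta$ and those of $\Gamma$. Its relators are

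$$\alpha W(t,1),\quad\beta W(t,2)\quad(2\le t\le t_0),\qquad\text{and}\qquad r_jW(t_j,3)\quad\text{for all }j.$$

Setting $\alpha=\beta=1$ gives the surjection, and every homomorphism to $U(d)$ factors through it.

It remains to check $C'(1/6)$. Call $\beta B_k\alpha$ a *marker* of $W(t,s)$ if $2\le k\le199$. The exponent of $\alpha$ in $B_k$ is $t$, and the ratio of the two exponents is the integer $200s+k\ge202$. So a marker determines $t,s,k$.

Only two blocks have their exponents changed by a prefix in a cyclic relator. Their exponents become $(t+1,201t)$ and $(t,600t+1)$, and neither pair has an integer ratio of at least $202$. Inverses of relators contain no positive power of $\alpha$ or $\beta$. Thus each marker occurs at exactly one place, and a repeated subword contains no marker and no inverse of one.

A subword of $W(t,s)$ without a marker contains at most two complete blocks. Its length is therefore at most $4\cdot801t$. A subword of a cyclic relator consists of at most two parts of $W(t,s)$ and a part of the prefix. Without a marker, it has length at most $8\cdot801t+t=6409t$. The relator has length at least $60300t$, which is more than six times as much. ∎

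## 3 Proof of the Gap Theorem

### 3.1 Approximate Solutions

A *square system* $\Phi$ has real variables $s_1,\dots,s_n$ and constraints of the forms

$$s_u+s_v=s_w,\qquad s_v=1,\qquad s_w=s_u^2 .$$

Solvability is $\exists\mathbb R$-hard under the promise that every solution lies in $[-1,1]^n$. This is the problem ETR-SQUARE of [1] and [17, Section 2], after replacing each constraint $s\ge0$ by $s=t^2$ with a new variable $t$.

We use the following separation bound.

**Fact 13** ([26, Corollary 3.4]). *Two disjoint nonempty compact semi-algebraic sets in $\mathbb R^k$, each defined by a formula of length at most $\Lambda\ge5k$, have distance at least $2^{-2^{\Lambda+5}}$.*

The next lemma is the approximation lemma of [17, Section 3.1], for a larger box.

**Lemma 14.** *Fix an integer $B\ge1$. From a square system $\Phi$, we can compute in polynomial time an integer $M$, polynomial in $|\Phi|$, with the following property. Suppose that some $s\in[-B,B]^n$ satisfies all linear constraints, and satisfies $|s_u^2-s_w|\le2^{-2^M}$ for every constraint $s_w=s_u^2$. Then $\Phi$ is solvable.*

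*Proof.* Let $r$ be the number of squaring constraints, and let $E(s)\in\mathbb R^r$ list their errors $s_u^2-s_w$. Define

$$Z_1=\{(s,E(s)):s\in[-B,B]^n\text{ satisfies the linear constraints}\},\qquad Z_2=[-B,B]^n\times\{0\}.$$

Let $\Lambda\ge5(n+r)$ bound the lengths of these descriptions, and put $M=\Lambda+6$. Under the hypothesis, both sets are nonempty and compact. Their distance is at most $r2^{-2^M}<2^{-2^{\Lambda+5}}$. By Fact 13 they intersect, and a common point solves $\Phi$. ∎

### 3.2 Almost Square Commutator Constraints

**Lemma 15.** *Fix $d\ge2$. From a square system $\Phi$ satisfying the promise, we can compute in polynomial time a presentation of a group $\Gamma$ with a generator $p$, such that the following hold.*

1. *If $\Phi$ is solvable, then there is a homomorphism $\Gamma\to SU(2)$ with non-abelian image that sends $p$ to $\mathbf j$.*
2. *If there is a nontrivial homomorphism $\Gamma\to U(d)$, then $\Phi$ is solvable.*

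*Proof.* We give the construction and then check the two implications.

**Reduction.** Define the constants

$$N=(60d)^d,\qquad m=1280N .$$

Let $M$ be given by Lemma 14 with $B=13m$. Let $L$ be the least positive integer with

$$272\,d\,m^4\,2^{-2^L}\le2^{-2^M}.\tag{3}$$

Then $L=M+O(1)$. We take generators $p$, $b$, $e_0,\dots,e_L$, $c_0,\dots,c_L$ and $X_1,\dots,X_n$, and abbreviate

$$e=X_0=e_L,\qquad y=[e,b],\qquad\tau=[e,[e,[e,y]]].$$

The word $\tau$ measures the error that we tolerate. We impose six families of relations.

- **(R1)** $p\preceq_mb$, and $b\preceq_1b^k$ for $1\le k\le N$.
- **(R2)** $e_0=c_0bc_0^{-1}$, and $e_t=c_t\,[e_{t-1},[e_{t-1},b]]\,c_t^{-1}$ for $1\le t\le L$.
- **(R3)** $e_t\preceq_m[e_t,b]$ for $0\le t\le L$.
- **(R4)** $X_v\preceq_1e$ and $[X_u,X_v]=1$ for $0\le u,v\le n$.
- **(R5)** $X_uX_v=X_w$ for each constraint $s_u+s_v=s_w$, and $X_v=e$ for each constraint $s_v=1$.
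- **(R6)** For each constraint $s_w=s_u^2$,
$$[X_u,[X_u,y]]\,[e,[X_w,y]]^{-1}\preceq_m\tau .$$

Let $\Gamma_0$ be the resulting group, including the auxiliary generators of the length constraints. Let $\Gamma$ be obtained from $\Gamma_0$ by Lemma 11. Since $N$ and $m$ are constants, the construction takes polynomial time.

**A solution of $\Phi$ gives a homomorphism to $SU(2)$.** Let $s\in[-1,1]^n$ solve $\Phi$, and put $s_0=1$. We verify each length constraint through Lemma 10(2). In every case the right-hand side will have length at most $1$.

Put $\theta=1/N$, $b=\exp(\theta\mathbf j)$ and $p=\mathbf j$. We have $\ell(b)\le\ell(b^k)\le1$ for $1\le k\le N$. Also, $\ell(p)=\sqrt2\le m\theta/2\le m\,\ell(b)$. So (R1) can be satisfied.

We choose $e_t=\exp(\varepsilon_t\mathbf i)$, where $\varepsilon_0=\theta$ and $\varepsilon_t$ is the angle of $[e_{t-1},[e_{t-1},b]]$. By induction, Lemma 8 gives

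$$0<\varepsilon_t\le2\pi\theta\,\varepsilon_{t-1}^2\le\varepsilon_{t-1}.$$

Elements with equal angles are conjugate, so (R2) can be satisfied. Lemma 8 also gives $\ell(e_t)\le\varepsilon_t\le4N\,\ell([e_t,b])$, which handles (R3).

Put $\varepsilon=\varepsilon_L$, $A_v=\varepsilon s_v\mathbf i$ and $X_v=\exp A_v$. These elements commute and have length at most $\ell(e)$. They also satisfy (R5).

For a constraint $s_w=s_u^2$, we have $\mathrm{ad}(A_u)^2=\mathrm{ad}(A_0)\,\mathrm{ad}(A_w)$. Since $\ell(y)\le\varepsilon$, we may apply Lemma 6 with $\eta=\varepsilon$ to both double commutators. The left-hand side of (R6) thus has length at most $40\varepsilon^4$. Lemma 8 with $r=4$ gives

$$m\,\ell(\tau)\ge1280N\cdot\frac{\theta\varepsilon^4}{32}=40\varepsilon^4 .$$

So (R6) can be satisfied. The resulting homomorphism extends to $\Gamma$ by Lemma 11. Its image is non-abelian because $y\ne1$.

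**A nontrivial homomorphism to $U(d)$ gives a solution of $\Phi$.** We denote generators and their images by the same letters. By Lemma 11 we have $p\ne1$, and then (R1) gives $b\ne1$.

*Step 1: $b$ is short.* Apply Dirichlet's simultaneous approximation theorem to the $d$ eigenvalue angles of $b$. It gives some $1\le k\le(60d)^d$ with $\ell(b^k)\le2\pi/(60d)$. By (R1),

$$\ell(b)\le\frac{4\pi}{60d}\le\frac1{4d}.$$

*Step 2: $e$ is tiny but nontrivial.* We claim that

$$0<\ell(e_t)\le\min\Big\{\frac1{4d},\,2^{-2^t}\Big\}\qquad\text{for }0\le t\le L.$$

This holds for $e_0$, which is conjugate to $b$. Suppose that it holds for some $t<L$. By (1),

$$\ell(e_{t+1})\le4\,\ell(e_t)^2\,\ell(b)\le\ell(e_t)^2 .$$

By (R3), $[e_t,b]\ne1$. Lemma 7 then gives $[e_t,[e_t,b]]\ne1$, so $e_{t+1}\ne1$. This proves the claim.

Put $\varepsilon=\ell(e)$. From (R3) and (1), we obtain

$$\frac\varepsilon{2m}\le\ell(y)\le\varepsilon,\qquad\ell(\tau)\le8\varepsilon^4.\tag{4}$$

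*Step 3: reading off real numbers.* By (R4), the matrices $X_0,\dots,X_n$ commute and have length at most $2\varepsilon$. In a common orthonormal eigenbasis, write

$$X_v=\exp A_v,\qquad A_v=\mathrm i\cdot\mathrm{diag}(a_{v,1},\dots,a_{v,d}),\qquad|a_{v,k}|\le\pi\varepsilon .$$

A relation $X_uX_v=X_w$ says that each $a_{u,k}+a_{v,k}-a_{w,k}$ is a multiple of $2\pi$. Its absolute value is at most $3\pi\varepsilon<2\pi$, so it is zero. Likewise, $X_v=e$ gives $A_v=A_0$.

Let $k\ne k'$ be the indices that Lemma 7 provides for $g=e$. Define $\Delta_v=a_{v,k}-a_{v,k'}$. A chord is no longer than its arc, so Lemma 7 and (4) give

$$|\Delta_0|\ge\frac\varepsilon{2m},\qquad|y_{kk'}|\ge\frac\varepsilon{4dm}.\tag{5}$$

Put $s_v=\Delta_v/\Delta_0$. These numbers satisfy all linear constraints of $\Phi$ exactly. Moreover, $|s_v|\le4\pi m\le13m$.

*Step 4: the squaring constraints.* Consider a constraint $s_w=s_u^2$. By (R6) and (4),

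$$\big\|[X_u,[X_u,y]]-[e,[X_w,y]]\big\|\le16m\,\varepsilon^4 .$$

Apply Lemma 6 with $\eta=4\varepsilon\le\frac12$ to both terms. Since $m\ge10240$, this yields

$$\big\|\mathrm{ad}(A_u)^2y-\mathrm{ad}(A_0)\,\mathrm{ad}(A_w)y\big\|\le(16m+10240)\,\varepsilon^4\le17m\,\varepsilon^4 .$$

The $(k,k')$ entry of the matrix on the left is $(\Delta_0\Delta_w-\Delta_u^2)\,y_{kk'}$. By (5), we have $\Delta_0^2\,|y_{kk'}|\ge\varepsilon^3/(16dm^3)$. Dividing, and using Step 2 and (3), we get

$$|s_u^2-s_w|\le272\,d\,m^4\,\varepsilon\le2^{-2^M}.$$

By Lemma 14, $\Phi$ is solvable. ∎

**Proof of Theorem 3.** Apply Lemma 15 and then Lemma 12. If $\Phi$ is solvable, then $H$ maps onto $\Gamma$, which has a non-abelian image in $SU(2)$. If $\Phi$ is unsolvable, then every homomorphism $H\to U(d)$ factors through $\Gamma$ and is trivial. ∎

## 4 Proof of the Classification Theorems

### 4.1 Non-Abelian Identity Component

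**Lemma 16.** *If $G^\circ$ is non-abelian, then the third cases of Theorems 4 and 5 hold.*

*Proof.* For membership in $\exists\mathbb R$, introduce a matrix of real variables for each generator and for each prefix of each word. Require the matrices to lie in $G$ and to satisfy the product relations. Each fixed algebraic number is specified by a polynomial and an isolating interval. For $\mathrm{HOM}(G)$, also require that some generator differs from $1$.

For hardness, recall that a non-abelian compact connected Lie group has a root. Hence there is a homomorphism $\phi:SU(2)\to G$ with kernel contained in $\{\pm1\}$ [3, Chapter V]. Since $G\le U(d)$, the reduction of Theorem 3 is also a reduction to $\mathrm{HOM}(G)$.

For equations, take the relations from Lemma 15 and add $p=\phi(\mathbf j)$. A solution of $\Phi$ gives a solution in $G$. Conversely, a solution in $G$ is a nontrivial homomorphism to $U(d)$, because $\phi(\mathbf j)\ne1$. So we may take $C_0=\{\phi(\mathbf j)\}$.

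It remains to make this constant algebraic. The existence of a nonzero Lie algebra homomorphism $\mathfrak{su}(2)\to\mathrm{Lie}(G)$ is a first-order statement over the real algebraic numbers. By Tarski's transfer principle, there is one with algebraic entries. Integrate it to obtain $\phi$, and let $J$ be the image of $\mathbf j\in\mathfrak{su}(2)$. The matrix $J$ is diagonalizable with eigenvalues in $\mathrm i\mathbb Z$. Therefore $\phi(\mathbf j)=\exp(\pi J/2)$ is a polynomial in $J$ with algebraic coefficients. ∎

### 4.2 Abelian Identity Component

From now on, $T=G^\circ$ is a torus $\mathbb R^r/\mathbb Z^r$, possibly trivial. Put $q=|G/T|$.

There is a finite subgroup $F\le G$ with $G=TF$. Indeed, the class of the extension in $H^2(G/T,T)$ is killed by $q$. Since $T$ is divisible, the class comes from the finite subgroup $\{t\in T:t^q=1\}$.

**Lemma 17.** *The problems $\mathrm{EQ}(G,C)$ and $\mathrm{HOM}(G)$ are in NP. The first is in P if $G$ is abelian, and the second is in P if $G$ is solvable.*

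*Proof.* Write every variable and constant as $tf$ with $t\in T$ and $f\in F$. Guess the $F$-parts of the variables, and check that the equations hold modulo $T$. Conjugation by $F$ acts on $T$ by integer matrices. Moving all $T$-parts to the left therefore leaves a linear system $At=\kappa$ over $\mathbb R/\mathbb Z$, with an integer matrix $A$.

The entries of $\kappa$ are explicit integer combinations of a fixed finite set of elements of $\mathbb R/\mathbb Z$. The system is solvable exactly when $u\kappa=0$ for every $u$ in a basis of the integer left kernel of $A$. Such a basis can be computed in polynomial time [8], and the tests take place in a fixed finitely generated abelian group. Thus $\mathrm{EQ}(G,C)$ is in NP.

For $\mathrm{HOM}(G)$, use the same certificate and require some $F$-part to lie outside $T$. This misses only the homomorphisms into $T$. A nontrivial one exists exactly when $T$ and the abelianization of $\Gamma$ are both nontrivial, which the Smith normal form decides.

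If $G$ is abelian, it is the product of $T$ and a finite abelian group. Equations then split into a linear system as above and a system of linear congruences. Both are solvable in polynomial time.

If $G$ is solvable, every nontrivial finitely generated subgroup has a quotient of prime order. Hence $\Gamma$ maps nontrivially to $G$ exactly when it has a quotient of prime order that embeds in $G$. The eligible primes are all primes if $T\ne1$, and the prime divisors of $|G|$ otherwise. The Smith normal form decides this condition too. ∎

**Lemma 18.** *If $G$ is not solvable, then $\mathrm{HOM}(G)$ is NP-hard.*

*Proof.* The finite group $G/T$ is not solvable. Among the non-abelian simple quotients of its subgroups, let $S$ have maximum order. Let $P\le F$ be minimal among the subgroups that map onto $S$, and fix a surjection $P\to S$.

A proper normal subgroup of $P$ does not map onto $S$, so it maps trivially. Consequently, every nontrivial quotient of $P$ maps onto $S$. In particular, $P$ is perfect.

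We reduce from positive 1-in-3-SAT, which is NP-complete [27]. We may assume that each clause has three distinct variables and that each variable occurs in a clause.

Take a copy $P_0$ of $P$ and a copy $P_v$ for each variable $v$, each presented by its multiplication table. Write $g_0$ and $g_v$ for the copies of $g\in P$. For every clause $\{u,v,w\}$, require $P_u,P_v,P_w$ to commute with each other, and impose

$$g_0=g_ug_vg_w\qquad\text{for all }g\in P.$$

Call the resulting group $\Gamma$. A satisfying assignment gives a homomorphism onto $P$: send $g_0$ to $g$, and send $g_v$ to $g$ if $v$ is true and to $1$ otherwise.

Conversely, consider a nontrivial homomorphism $\Gamma\to G$. The group $\Gamma$ is perfect, so its image in $G/T$ is nontrivial and has a non-abelian simple quotient $Q$. By the choice of $S$, we have $|Q|\le|S|$. Every copy of $P$ thus maps either trivially or onto $Q$. Call $v$ true if $P_v$ maps onto $Q$.

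Since $Q$ is non-abelian, no clause has two true variables. Since $Q\ne1$, some variable is true, and a clause containing it shows that $P_0$ maps nontrivially. Then every clause has a true variable. ∎

**Lemma 19.** *If $G$ is non-abelian, then $\mathrm{EQ}(G,C_0)$ is NP-hard for some finite $C_0$.*

*Proof.* By [7], it suffices to simulate equations over a finite non-abelian group. The set $C_0$ will consist of representatives for the constants of that group. The condition $x\in T$ can be written as $x=z^q$ with a new variable $z$, because $T$ is divisible. We distinguish three cases.

*The quotient $G/T$ is non-abelian.* Simulate $G/T$ by replacing each equation $w=1$ with the condition $w\in T$.

*The torus is not central.* Torsion points are dense in $T$, so $G/T$ acts nontrivially on $T_k=\{t\in T:t^k=1\}$ for some $k$. We simulate the finite non-abelian group $T_k\rtimes G/T$. Represent its elements by pairs $(t,x)\in T_k\times G$, with the product

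$$(t,x)(t',x')=(t\,xt'x^{-1},\,xx').$$

A pair represents the identity exactly when $t=1$ and $x\in T$. All these conditions can be written as equations over $G$ of polynomial length.

*The torus is central and $G/T$ is abelian.* Commutators are then central, and $[x,z]^q=[x^q,z]=1$. It follows that $(xz)^{2q}=x^{2q}z^{2q}$. So $K=\{x:x^{2q}=1\}$ is a subgroup, and it is finite because $K\cap T$ is finite. Divisibility of $T$ gives $G=TK$, so $K$ is non-abelian. We restrict each variable to $K$ by the equation $x^{2q}=1$. ∎

**Proof of Theorems 4 and 5.** Lemma 16 gives the third cases, and Lemma 17 gives the remaining upper bounds. Lemmas 18 and 19 give NP-hardness. Lemma 12 preserves the answer to $\mathrm{HOM}(G)$, so the instances can be taken to satisfy $C'(1/6)$. ∎

## A Algebraic Matrix Models

We show that every compact Lie group $G$ is isomorphic to a subgroup of some $U(d)$ defined by polynomial equations with real algebraic coefficients.

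The group embeds in some $U(d)$ [3], and every compact matrix group is a real algebraic set [19]. After taking a sum of squares, $G$ is the zero set in $U(d)$ of one real polynomial. Fix the degree of this polynomial, and write $G_c$ for the zero set belonging to a coefficient vector $c$.

The set of vectors $c$ for which $G_c$ is a subgroup is semi-algebraic over $\mathbb Q$. So is the equivalence relation "$G_c$ and $G_{c'}$ are conjugate in $U(d)$". By definable choice [5, Chapter 6], this relation has a set of representatives that is semi-algebraic over $\mathbb Q$.

That set is countable, because $U(d)$ has only countably many conjugacy classes of closed subgroups [21]. A countable semi-algebraic set is finite, and a finite set that is semi-algebraic over $\mathbb Q$ consists of algebraic points. The representative of the class of $G$ gives the required model.
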